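\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{^{(d)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prob}{Prob}
\numberwithin{equation}{section}

\title{Clifford--Severi inequalities with unbounded constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$, let $a\colon X\to A$ be a morphism to an abelian variety that is birational onto its image, and let $L$ be a line bundle such that $K_X-L$ is pseudoeffective. For $n\ge2$, Barja, Pardini and Stoppino proved that $\vol(L)\ge\frac52\,n!\,h^0_a(X,L)$. We prove that
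$$\vol(L)\ge c\,n^{\varepsilon}\,n!\,h^0_a(X,L)$$
for absolute constants $c,\varepsilon>0$, with no assumption on the singularities of $a(X)$.

When $a(X)$ is an ample divisor with isolated singularities we obtain the sharp inequality $\vol(K_X)\ge(n+1)!\,\chi(\omega_X)$. We also determine the best constant for numerically subcanonical line bundles.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the constant in the Clifford--Severi inequality for varieties birational to subvarieties of abelian varieties. We show that, after division by $n!$, it still grows at least like a power of the dimension $n$.

Let $X$ be a smooth complex projective variety of dimension $n$, let $a\colon X\to A$ be a morphism to an abelian variety, generically finite onto its image, and let $L\in\Pic(X)$. The \emph{continuous rank} $h^0_a(X,L)$ is the minimum of $h^0(X,L\otimes a^*\eta)$ for $\eta\in\Pic^0(A)$. By generic vanishing, $h^0_a(X,K_X)=\chi(\omega_X)$. If $K_X-L$ is pseudoeffective, then
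$$\vol(L)\ge 2\,n!\,h^0_a(X,L).$$
This is due to Barja \cite{Ba} and, for $L=K_X$, to Zhang \cite{Zh}. It extends the Severi inequality for surfaces, proved by Pardini \cite{Pa}; see \cite{Ji} for maps with positive dimensional general fibres. Double covers of abelian varieties give equality in every dimension.

Assume from now on that $a$ is birational onto its image; we write $\deg a=1$. For $n\ge2$ and $K_X-L$ pseudoeffective, Barja, Pardini and Stoppino \cite[Theorem 6.9]{BPS} proved that
\begin{equation}\label{eq:BPS}
\vol(L)\ge \tfrac52\,n!\,h^0_a(X,L).
\end{equation}
At the end of their paper they asked whether
\begin{equation}\label{eq:conj}
\vol(K_X)\ge (n+1)!\,\chi(\omega_X),
\end{equation}
which is an equality for smooth ample divisors in abelian varieties. For surfaces this is a conjecture of Reid, recently proved in \cite{DJLL}. For $n\ge3$, as far as we know, $\frac52$ has remained the best constant valid without further hypotheses. Our main result (Theorem \ref{thm:main}) is that under exactly the hypotheses of \eqref{eq:BPS} one has
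\begin{equation}\label{eq:main}
\vol(L)\ge c\,n^\varepsilon\,n!\,h^0_a(X,L),
\end{equation}
where $c,\varepsilon>0$ are absolute constants. In particular
$$\vol(K_X)\ge c\,n^\varepsilon\,n!\,\chi(\omega_X).$$

We do not settle \eqref{eq:conj} in general. The constants $c$ and $\varepsilon$ are effective but very small, so \eqref{eq:main} is stronger than \eqref{eq:BPS} only for large $n$. We complement it with three results that hold in every dimension $n\ge2$:
\begin{itemize}
\item[(a)] inequality \eqref{eq:conj} holds if $a(X)$ is an ample divisor with arbitrary isolated singularities (Theorem \ref{thm:div});
\item[(b)] if $L$ is numerically $r$-subcanonical with $r\le1$, then $\vol(L)\ge\frac2r\,n!\,h^0_a(X,L)$, and this is optimal (Theorem \ref{thm:explicit});
\item[(c)] if $K_X-L$ is effective, then $\frac52$ can be replaced by $2.59$ in \eqref{eq:BPS} (Theorem \ref{thm:explicit}). This is the only place where \cite{DJLL} is used.
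\end{itemize}

To prove \eqref{eq:main} we study the powers $V^k$ of a subcanonical linear system $V$ when $k$ is comparable to $n$. Roughly speaking, at $k\approx10n$ the ratio $\dim V^k/k^n$ is still a fixed percentage below its limit, and it recovers most of this deficit when $k/n$ is multiplied by a factor independent of $n$. Growth of this kind passes from hyperplane sections to the ambient variety. We therefore gain a fixed factor each time the dimension doubles.

Both estimates are proved modulo $p$, on the Frobenius neighbourhood of a hypersurface model of $X$ (\S\ref{sec:frob}). The first comes from the Cartier operator, which also gives (a). The second comes from a theorem on sums of subsets of $\N^n$ whose constants do not depend on $n$ (\S\ref{sec:sums}).

Several ingredients are borrowed. The covering trick is Pardini's \cite{Pa}, and the continuity of the rank and the use of small hyperplane sections come from \cite{BPS}. We count sections by their leading terms as in \cite{KK,LM}. The coordinate-by-coordinate coupling of \S\ref{sec:sums} follows Marton's method \cite{Ma}. Reduction modulo $p$ was applied to slope inequalities, in a different way, in \cite{HZ}.

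The last section contains examples showing that the hypotheses are needed.

\section{Set-up and preliminaries}

\subsection{Notation and conventions}
Varieties are irreducible and, unless otherwise stated, complex and projective. We have $0\in\N$ and $\one=(1,\dots,1)$. We write $|\beta|$ for the sum of the entries of $\beta\in\N^n$, and $t_+=\max(t,0)$. The letters $c$ and $C$ in estimates denote positive absolute constants, not always the same.

Given spaces $U,U'$ of sections or of functions, $UU'$ is the span of the products and $U^k$ is the $k$-fold product. A space of sections is \emph{birational} if the map it defines is birational onto its image.

By \emph{reducing modulo $p$} we mean spreading out finitely many data over a finitely generated ring and restricting them to a geometric point, with algebraically closed field $\kk$, over a general closed point. The characteristic $p$ can be taken arbitrarily large. Any finite list of dimensions, lengths, orders of vanishing, and smoothness or geometric irreducibility statements is preserved.

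\subsection{Covering trick}\label{ssec:cover}
We recall some facts from \cite[\S2 and Theorem 4.2]{BPS}. Let $\deg a=1$. Without changing $h^0_a$, we may assume that $\Pic^0(A)\to\Pic^0(X)$ is injective. Let $q=\dim A$, and let $a_d\colon X\ud\to A$ be the base change of $a$ by multiplication by $d$. Then $X\ud$ is connected and $\deg a_d=1$. Fix a very ample $H$ on $A$, put $M=a^*H$ and $M_d=a_d^*H$, and let $L\ud$ be the pull-back of $L$. We have $M\ud\equiv d^2M_d$ and, for every fixed $y\in\Z$,
\begin{equation}\label{eq:cover}
\lim_{d\to\infty}d^{-2q}\,h^0_{a_d}(X\ud,L\ud-yM_d)=h^0_a(X,L).
\end{equation}

\subsection{Products of linear systems}\label{ssec:products}
Let $E,E'\subset\Z^n$ be finite and nonempty. The Brunn--Minkowski inequality for $E+[0,1]^n$ and $E'+[0,1]^n$ reads
\begin{equation}\label{eq:BM}
|E+E'+\{0,1\}^n|^{1/n}\ge|E|^{1/n}+|E'|^{1/n}.
\end{equation}

\begin{lem}\label{lem:BM}
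Let $U,U',S$ be nonzero spaces of sections on an $n$-dimensional variety, with $S$ birational. Then
$$\dim(UU'S^n)^{1/n}\ge(\dim U)^{1/n}+(\dim U')^{1/n}.$$
In particular $\dim(US^n)^k\ge k^n\dim U$ for all $k\ge1$.
\end{lem}
\begin{proof}
Take lexicographically leading exponents at a general point, in local coordinates that are ratios of elements of $S$. The exponents of $S^n$ include $\{0,1\}^n$, so \eqref{eq:BM} applies. The last assertion follows by induction on $k$.
\end{proof}

We also use the linear form of Kneser's theorem \cite{HLX}. If $F$ is a separable field extension of degree $\delta$ with no proper intermediate fields, and $U,U'\subseteq F$ are nonzero subspaces over the base field, then
\begin{equation}\label{eq:kneser}
\dim UU'\ge\min(\delta,\ \dim U+\dim U'-1).
\end{equation}
This applies to $\C(X)\supseteq\C(f_1/f_0,\dots,f_n/f_0)$ when the $f_j$ are general elements of a base point free birational system on the $n$-fold $X$. Indeed, the monodromy is doubly transitive by the uniform position theorem \cite[III.1]{ACGH}, applied to a general pencil on a general curve section. Double transitivity means that the variety of ordered pairs of distinct points in a general fibre is irreducible, so it persists modulo $p$.

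\section{The Frobenius neighbourhood of a hypersurface}\label{sec:frob}
In this section we work over an algebraically closed field $\kk$ of characteristic $p$, and we fix:
\begin{itemize}
\item a localization $R$ of a smooth integral $\kk$-algebra with \'etale coordinates $x_1,\dots,x_{n+1}$;
\item a prime element $f\in R$ with $\partial f\notin(f)$, where $\partial=\partial/\partial x_{n+1}$;
\item a smooth model $X$ of the fraction field $F$ of $R/(f)$;
\item a smooth curve $\Gamma\subset X$ and local parameters $u_1,\dots,u_{n-1}$ at its generic point.
\end{itemize}

\subsection{Leading terms}\label{ssec:lead}
Put $\cA=R_{(f)}/(f^p)$. For $v\in F$ let $v^{[p]}\in\cA$ be the $p$-th power of any lift of $v$. The monomials $x^\nu$ with $\nu\in\{0,\dots,p-1\}^{n+1}$ are a basis of $R$ over its subring of $p$-th powers, hence also a basis of $\cA$ over $F^{[p]}$. For a subspace $U\subseteq F$ we set
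$$W(U)=\bigoplus_\nu U^{[p]}x^\nu\subseteq\cA .$$
This space is stable under $\partial$, and $\dim W(U)=p^{n+1}\dim U$.

Let $0\ne w\in\cA$, and let $i<p$ be its $f$-adic order. Write $w=f^ih$ and set
$$w^*=\frac{\partial^iw}{i!}\bmod f=(\partial f)^ih\in F^\times .$$
Dividing successively by powers of $u_1,\dots,u_{n-1}$ and restricting, we get the lexicographically leading term $\bar w\,u^\beta$ of $w^*$, with $\bar w\in\kk(\Gamma)^\times$. We call $(i,\beta)$ the \emph{value} of $w$ and $\bar w$ its \emph{leading coefficient}. The following properties are immediate.
\begin{itemize}
\item In a product the values add and the leading coefficients multiply, provided the $f$-adic orders have sum less than $p$.
\item If $i>0$, then $\partial w/i$ has value $(i-1,\beta)$ and leading coefficient $\bar w$.
\item In a subspace of $\cA$, the leading coefficients of the elements of a given value form, together with $0$, a vector space. For a finite dimensional subspace, the dimensions of these spaces add up to its dimension.
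\end{itemize}

\subsection{Vanishing along the ramification}
\begin{prop}\label{prop:trace}
Let $P\in\Gamma$ be a point at which the elements of $R$ are regular and $u_1,\dots,u_{n-1}$ extend to local parameters $u_1,\dots,u_n$. Write
$$dx_1\wedge\dots\wedge dx_n=J\,du_1\wedge\dots\wedge du_n.$$
Assume that $r=\ord_P(J_{|\Gamma})$ is finite, and that $R$ contains elements whose restrictions to $\Gamma$ have any prescribed order $\ge c_0$ at $P$.

If $w\in W(\OO_{X,P})$ has value $(p-1,\beta)$ with $\beta\equiv-\one\pmod p$, then
$$\ord_P\bar w\ge(p-1)r-c_0 .$$
\end{prop}
\begin{proof}
Note that $W(\OO_{X,P})$ is a ring containing the image of $R$. Choose $g\in R$ with $c_0\le\ord_P(g_{|\Gamma})\le c_0+p-1$ and
$$\ord_P(g_{|\Gamma})+\ord_P\bar w+r=p\mu+p-1$$
for some integer $\mu$. It suffices to show that $\mu\ge r$.

Write $gw=\sum v_\nu^{[p]}x^\nu$ with $v_\nu\in\OO_{X,P}$. Applying $\partial^{p-1}/(p-1)!$ gives
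$$gw^*=\sum_{\nu_{n+1}=p-1}v_\nu^p\,x_1^{\nu_1}\cdots x_n^{\nu_n}.$$
Let $\mathcal C$ be the Cartier operator on $n$-forms of $X$ \cite[\S1.3]{BK}. It is $p^{-1}$-linear. In any \'etale coordinates $t$, it sends $t^{p\lambda+(p-1)\one}dt$ to $t^\lambda dt$ and kills the other monomial forms. In the coordinates $x_1,\dots,x_n$ we find
$$\mathcal C(gw^*J\,du)=v_{(p-1)\one}\,J\,du .$$
Now expand in $u_1,\dots,u_n$. The leading exponent of $gw^*J$ is $(\beta,p\mu+p-1)$, and all its entries are $-1$ modulo $p$. So the leading exponent of $v_{(p-1)\one}J$ has last entry $\mu$. Since $J$ has leading exponent $(0,\dots,0,r)$ and $v_{(p-1)\one}$ is regular at $P$, we get $\mu\ge r$.
\end{proof}

\section{Sums of dense sets}\label{sec:sums}
In this section $p$ is a prime. For real $m\ge10$ we consider the geometric distribution
$$\gamma_m(x)=(1-e^{-1/mp})\,e^{-x/mp},\qquad x\in\N,$$
and we write $\gamma=\gamma_{10}$. For $E\subseteq\N^n$, the set of sums of $N$ elements of $E$ is denoted by $NE$. The point of the following theorem is that nothing in it depends on $n$.

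\begin{thm}\label{thm:sums}
For every $0<\alpha\le\frac12$ there is an integer $N$ with $\alpha^{-1}\le N\le C\alpha^{-6}$ and the following property. If $p\ge C\alpha^{-2}$, $m\ge C\alpha^{-28}$, and $E\subseteq\N^n$ satisfies $\gamma^n(E)\ge\alpha$, then
$$\gamma_m^n(NE+p\N^n)\ge1-\alpha .$$
\end{thm}

Call a probability law $\varrho$ on $\Z/p$ \emph{flat} if $|p\varrho-1|\le\frac1{10}$ everywhere. If $z$ has law $\gamma_m$, then its residue modulo $p$ has a flat law and is independent of $\lfloor z/p\rfloor$.

\begin{lem}\label{lem:flat}
Let $\varrho_0,\varrho_1,\varrho_2$ be flat. There is a law on $(\Z/p)^2$, bounded by $2\varrho_1\otimes\varrho_2$, under which $r_1$, $r_2$ and $r_1+r_2$ have laws $\varrho_1$, $\varrho_2$ and $\varrho_0$.
\end{lem}
\begin{proof}
Take $p^{-1}\big(\varrho_1(r_1)+\varrho_2(r_2)+\varrho_0(r_1+r_2)-2/p\big)$.
\end{proof}

For a law $\pi$ on $\N$, the relative entropy with respect to $\gamma$ is
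$$D(\pi)=\sum_x\Big(\pi(x)\log\frac{\pi(x)}{\gamma(x)}-\pi(x)+\gamma(x)\Big).$$
Each term of this sum is nonnegative.

\begin{lem}\label{lem:1d}
Let $\Lambda\ge1$, let $N\ge C\Lambda^3$ and $T\ge200$ be integers, and let $p\ge12\Lambda$ and $m\ge200N^2T$. Let $\pi_1,\dots,\pi_N$ be laws on $\N$, at least half of which satisfy $\pi_j\le\Lambda\gamma$. Then there are random variables $x_1,\dots,x_N,z$, with laws $\pi_1,\dots,\pi_N,\gamma_m$, such that
$$\Prob\Big(z-\sum x_j\notin p\N\Big)\le\Big(\frac{80}T+\frac{336N^2T}m\Big)\sum D(\pi_j).$$
\end{lem}
\begin{proof}
Call $j$ \emph{good} if $\pi_j\le\Lambda\gamma$. Under $\gamma_m$, the event $z<2NTp$ has probability $\tau\le2NT/m\le1/(100N)$. We define the variables separately on this event and on its complement.

\smallskip\noindent\emph{Step 1: small $z$.}
Let $r\in[0,p)$ be the residue of $z$ and put $y_j=\lfloor(r+j-1)/N\rfloor$, so that $\sum y_j=r$. Since $\gamma(x)\ge1/(12p)$ for $x<p$, we have
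$$\Prob(z<2NTp,\ y_j=x)\le24N\tau\,\gamma(x)\le\tfrac14\gamma(x)\quad\text{for all }x.$$
Let $G_j=\{\pi_j\ge\gamma/2\}$. The formula for $D$ gives $\gamma(\N\setminus G_j)\le7D(\pi_j)$. Put $x_j=y_j$ if $y_j\in G_j$, and otherwise draw $x_j$ from $\pi_j$. The probability that the second case occurs for some $j$ is at most $168N\tau\sum D(\pi_j)$.

The part of the law of $x_j$ used so far has mass $\tau$ and is at most $(\frac12+\tau)\pi_j\le\pi_j$. Subtracting it from $\pi_j$ and dividing by $1-\tau$, we get a law $\pi_j'\le2\pi_j$. It remains to couple the $\pi_j'$ with $\gamma_m$ conditioned on $z\ge2NTp$.

\smallskip\noindent\emph{Step 2: residues.}
For good $j$, the image $\varrho$ of $\pi'_j$ in $\Z/p$ is at most $3\Lambda/p$. Under a nontrivial character, every arc of length $\pi/(6\Lambda)$ then receives mass at most $\frac12$. So the nontrivial Fourier coefficients of $\varrho$ have modulus at most $1-c\Lambda^{-2}$. Moreover $\sum|\hat\varrho|^2\le3\Lambda$ by Parseval's identity.

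Split the indices into two blocks, each with at least $\lfloor N/4\rfloor$ good ones. Under $\bigotimes\pi_j'$, the residues of the two block sums have laws $\varrho_1,\varrho_2$ with
$$|p\varrho_l-1|\le3\Lambda(1-c\Lambda^{-2})^{N/4-3}\le\tfrac1{10}.$$
Draw these two residues as in Lemma \ref{lem:flat}, with $\varrho_0$ the law of $z$ modulo $p$, and then draw each block conditionally on its residue. The resulting law of $(x_j)$ has marginals $\pi_j'$ and is at most $2\bigotimes\pi'_j$. The sum $s=\sum x_j$ has law $\varrho_0$ modulo $p$, and we give $z$ the residue of $s$.

\smallskip\noindent\emph{Step 3: quotients.}
Let $F_j=\{x\ge Tp:\pi_j(x)>e^{x/20p}\gamma(x)\}$. The formula for $D$ gives $(T/20-1)\,\pi_j(F_j)\le D(\pi_j)$. So the event $\Omega$ that $x_j\notin F_j$ for all $j$ fails with probability at most $\frac{80}T\sum D(\pi_j)$.

The measure $e^{x/40p}\pi_j'(x)$ on $\N\setminus F_j$ has mass at most $2e^{T/40}+8\le e^{T/30}$. For good $j$, it gives each residue class mass at most $3\Lambda/p$. Use the second bound for one good index and the first for all other indices. For every residue $r$ we obtain
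$$\mathbb E\big(e^{s/40p}\,1_\Omega\mid s\equiv r\big)\le7\Lambda e^{NT/30}\le e^{NT/20}.$$
Hence, for every integer $t\ge2NT$,
$$\Prob(\Omega,\ s\ge tp\mid s\equiv r)\le e^{-(t-2NT)/40}\le e^{-(t-2NT)/m}.$$
The last term is the required conditional probability of $z\ge tp$. By the monotone coupling we can therefore choose $\lfloor z/p\rfloor$, with the correct law given $r$, so that $z\ge s$ on $\Omega$. Then $z-s\in p\N$ on $\Omega$. Adding the failure probabilities of Steps 1 and 3 gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Put $\Lambda=4/\alpha^2$ and $N=\lceil C\Lambda^3\rceil$. We construct, one coordinate at a time, random points $w^1,\dots,w^N$ with law $\gamma^n(\,\cdot\mid E)$ and a random point $z$ with law $\gamma_m^n$. At step $l$, let $\pi_{j,l}$ be the conditional law that $w^j_l$ must have given $w^j_1,\dots,w^j_{l-1}$. Couple these $N$ laws with $\gamma_m$ by Lemma \ref{lem:1d} if its hypothesis holds, and arbitrarily otherwise.

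We have $\pi_{j,l}\le\Lambda\gamma$ unless $E$ has relative measure less than $1/\Lambda$ in the cylinder defined by $w^j_1,\dots,w_{l-1}^j$. The maximal cylinders with this property are disjoint, so $w^j$ lies in one of them with probability at most $1/(\Lambda\alpha)=\alpha/4$. By Markov's inequality, the probability that the hypothesis of Lemma \ref{lem:1d} ever fails is at most $\alpha/2$.

The chain rule for entropy gives $\sum_l\mathbb E\,D(\pi_{j,l})=-\log\gamma^n(E)\le1/\alpha$. Therefore
$$\Prob\Big(z-\sum w^j\notin p\N^n\Big)\le\frac\alpha2+\Big(\frac{80}T+\frac{336N^2T}m\Big)\frac N\alpha .$$
This is at most $\alpha$ for $T=\lceil320N\alpha^{-2}\rceil$ and $m\ge C\alpha^{-28}$.
\end{proof}

\section{Castelnuovo inequalities}\label{sec:cast}
No abelian variety appears in this section.

\begin{defn}
A \emph{triple} $(X,S,V)$ consists of a smooth variety $X$, a base point free birational space $S\subseteq H^0(X,M)$ and a nonzero space $V\subseteq H^0(X,L)$, for some line bundles $M$ and $L$. It has \emph{margin} $y\in\N$ if a positive multiple of $K_X-L-yM$ is effective.
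\end{defn}

Our goal is the following projective form of \eqref{eq:main}.

\begin{thm}\label{thm:proj}
There are absolute constants $c,\varepsilon>0$ such that every $n$-dimensional triple with margin $4n$ satisfies
$$\vol(L+4nM)\ge c\,n^\varepsilon\,n!\,\dim V .$$
\end{thm}

\subsection{Powers of a subcanonical system}
Let $(X,S,V)$ be a triple of dimension $n\ge64$ with margin $n+1$, and put $V_1=VS^{n+1}$. Blowing up preserves the margin, so we may assume that the moving part $L_1$ of $V_1$ is base point free. We regard $V_1$ as a birational subspace of $H^0(X,L_1)$, and we set
$$\delta=L_1^n,\qquad v=\frac\delta{n!},\qquad\phi=\inf_{k\ge n}\frac{\dim V^k}{k^n}.$$

\begin{prop}\label{prop:key}
In this situation:
\begin{itemize}
\item[(i)] $\phi\le0.99\,v$;
\item[(ii)] if $\phi>0$, then $\dim(VS^{2n+1})^k\ge0.995\,v\,k^n$ for all $k\ge Cn(v/\phi)^{28}$.
\end{itemize}
\end{prop}

We first fix notation for both parts. The variety $X$ is not rational, so $\delta\ge2$ and $\dim S\ge n+2$. Choose general $s_0,\dots,s_{n+1}\in S$, and then general $f_0,\dots,f_n\in V_1$. Put $x_j=s_j/s_0$ and $u_j=f_j/f_0$. The $x_j$ map $X$ birationally onto an affine hypersurface $\{f=0\}$. We identify $S$, $V$, $V_1$ with the spaces of functions $S/s_0$, $Vs_0^{n+1}/f_0$, $V_1/f_0$. Thus $1\in S$, $1\in V_1$ and $V\subseteq V_1$.

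After reducing modulo $p$ we use \S\ref{sec:frob} with $R=\kk[x_1,\dots,x_{n+1}]$. Since $W(V^k)$ is stable under $\partial$, we have
\begin{equation}\label{eq:star}
w^*\in V^{pk}S^{(n+1)p}\subseteq V_1^{pk}\qquad\text{for }0\ne w\in W(V^k),\ k\ge1 .
\end{equation}

Let $\mathcal H=\sum_{k\ge1}e^{-k/10}\dim V^k$, computed over $\C$. Then
\begin{equation}\label{eq:H}
\mathcal H\ge\phi\sum_{k\ge n}k^ne^{-k/10}\ge0.994\cdot10^{n+1}\,n!\,\phi .
\end{equation}
Indeed, $t^ne^{-t/10}$ is unimodal, with integral $10^{n+1}n!$ and maximum at most $10^nn!/\sqrt{2\pi n}$, and the terms with $k<n$ add up to at most $ne^nn!$.

\begin{proof}[Proof of Proposition \ref{prop:key} (i)]
By Bertini's theorem, $f_1,\dots,f_{n-1}$ cut out a flag of smooth subvarieties ending with a curve $\Gamma$, and $L_1\Gamma=\delta$. The $x_j$ map $\Gamma$ birationally onto its image. Let $\mathcal R\sim K_X+(n+1)M$ be the ramification divisor of $(s_0:\dots:s_n)\colon X\to\pp^n$, and write $\mathcal R_{|\Gamma}=\sum r_PP$. By the assumption on the margin,
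$$\sum r_P\ge K_X\Gamma\ge\delta .$$
By generality, $s_0$ and $f_0$ do not vanish at these points $P$. So Proposition \ref{prop:trace} applies to them after reduction, with $r_P$ and $c_0$ independent of $p$.

Fix $k_1$ and reduce modulo $p$, preserving $\dim V^k$ for $k\le k_1$. For $0\le i<p$ and $\beta\in\N^{n-1}$ put
$$z(i,\beta)=\sum_P\min\{\ord_P\bar w:\ w\in W(\OO_{X,P})\text{ has value }(i,\beta)\}\in[0,\infty].$$
Suppose that $i_1+i_2=p-1$ and $\beta^1+\beta^2+\beta^3\equiv-\one\pmod p$. Given elements $w_j$ with values $(i_j,\beta^j)$, apply Proposition \ref{prop:trace} to $w_1w_2\,\partial^{i_3}w_3$. Summing over $P$, we obtain
\begin{equation}\label{eq:three}
z(i_1,\beta^1)+z(i_2,\beta^2)+z(i_3,\beta^3)\ge p\delta-O(1).
\end{equation}

Let $i$ be uniformly distributed and let $\beta$ be independent of $i$ with law $\gamma^{n-1}$. By Lemma \ref{lem:flat}, applied in each coordinate, three copies of $(i,\beta)$ can be coupled so that the conditions for \eqref{eq:three} always hold. Nonnegative numbers $y_1,y_2,y_3$ with sum at least $y$ satisfy $\sum e^{-y_j}\le2+e^{-y}$. Hence, as $p\to\infty$,
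\begin{equation}\label{eq:mean}
\mathbb E\,e^{-z(i,\beta)/10p\delta}\le\tfrac13(2+e^{-1/10})+o(1).
\end{equation}

If $w\in W(V^k)$ has value $(i,\beta)$, then by \eqref{eq:star} its leading coefficient is a section of $(pk-|\beta|)L_1$ on $\Gamma$. These sections vanish on a common divisor of degree $z(i,\beta)$. Therefore
$$p^{n+1}\dim V^k\le\sum_{i<p,\ |\beta|\le pk}\Big(\big((pk-|\beta|)\delta-z(i,\beta)\big)_++1\Big).$$
The terms $+1$ contribute $O(p^n)$. Summing a geometric series, one checks that $\sum_{k\in\Z}(k-t)_+e^{-k/10}\le101e^{-t/10}$ for all real $t$. With \eqref{eq:mean} this gives
\begin{align*}
\sum_{k=1}^{k_1}e^{-k/10}\dim V^k&\le\frac{101\,\delta}{p^n}\sum_{i,\beta}e^{-|\beta|/10p}\,e^{-z(i,\beta)/10p\delta}+o(1)\\
&\le101\cdot10^{n-1}\,\frac{2+e^{-1/10}}3\,\delta+o(1).
\end{align*}
Let $p\to\infty$ and then $k_1\to\infty$. We find $\mathcal H\le0.98\cdot10^{n+1}\delta$, and (i) follows from \eqref{eq:H}.
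\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} (ii)]
Put $\alpha=10^{-6}\phi/v$ and $\sigma=10\log(1/\alpha)$, and let $N$ be given by Theorem \ref{thm:sums}. Fix an integer $k_0\ge Cn(v/\phi)^{28}$ and put $m=k_0/2n$. For $C$ large, $m$ satisfies the hypothesis of Theorem \ref{thm:sums} and $m\ge1000(N\sigma+1)$. By \eqref{eq:H} there is $k_1\ge k_0$ with
\begin{equation}\label{eq:H1}
\sum_{k=1}^{k_1}e^{-k/10}\dim V^k\ge0.9\cdot10^{n+1}\,\delta\,\phi/v .
\end{equation}
Reduce modulo a sufficiently large $p$, preserving $\dim V^k$ and $\dim V_1^k$ for $k\le k_1$.

\smallskip\noindent\emph{Step 1: leading terms at a generic fibre.}
Extend scalars to the purely transcendental extension $\kk'=\kk(t_1,\dots,t_n)$. The equations $u_j=t_j$ define a closed point of $X_{\kk'}$ with local parameters $u_j-t_j$. Its residue field is $F$, viewed as an extension of $\kk'\cong\kk(u_1,\dots,u_n)$. This extension has degree $\delta$ and satisfies \eqref{eq:kneser}.

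We define values and leading coefficients as in \S\ref{ssec:lead}, now expanding $w^*$ in $F[[u-t]]$. Thus $\beta\in\N^n$. Let $U_k(i,\beta)\subseteq F$ be the $\kk'$-space of leading coefficients of $W(V^k)\otimes\kk'$ at the value $(i,\beta)$. It decreases with $i$, and
$$p^{n+1}\dim V^k=\sum_{i,\beta}\dim U_k(i,\beta).$$
If $U_k(i,\beta)\ne0$, then $|\beta|\le pk$. Indeed, by \eqref{eq:star} the norm of $w^*$ to $\kk'(u)$ is a polynomial of degree at most $\delta pk$, and its leading exponent at $t$ is $\delta\beta$.

\smallskip\noindent\emph{Step 2: a dense set of values.}
Set
$$\Theta(\beta)=\sum_{k\ge1}e^{-(k-|\beta|/p)/10}\,\frac1{p\delta}\sum_i\dim U_k(i,\beta).$$
By Step 1 we have $\Theta\le(1-e^{-1/10})^{-1}\le11$. By \eqref{eq:H1}, the mean of $\Theta$ under $\gamma^n$ is at least $8\phi/v$.

Let $E$ be the set of those $\beta$ for which there is $k$ with
$$1\le k\le|\beta|/p+\sigma,\qquad\dim U_k(\lceil\alpha p\rceil,\beta)\ge\alpha\delta .$$
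For $\beta\notin E$, the terms of $\Theta(\beta)$ with $k\le|\beta|/p+\sigma$ contribute at most $33\alpha$, and the others contribute at most $11e^{-\sigma/10}=11\alpha$. So $11\gamma^n(E)+44\alpha\ge8\phi/v$, which gives $\gamma^n(E)\ge\alpha$. By Theorem \ref{thm:sums}, the set $B=NE+p\N^n$ satisfies $\gamma_m^n(B)\ge1-10^{-6}$.

\smallskip\noindent\emph{Step 3: products.}
We claim that
\begin{equation}\label{eq:count}
\dim V_1^k\ge\delta\,p^{-n}\,\#\{\beta\in B:|\beta|\le p(k-N\sigma)\}.
\end{equation}
Let $\beta=\beta^1+\dots+\beta^N+p\lambda$ belong to this set, with $\beta^j\in E$, and let $k^j$ be integers as in the definition of $E$. Given $i<p$, write $i=\sum i_j$ with $0\le i_j\le\lceil\alpha p\rceil$. This is possible because $N\alpha\ge1$. Choose $l$ with $x_l\notin\kk(u_1,\dots,u_n)$. Consider the products
$$w_1\cdots w_N\cdot g_1\cdots g_{N-1}\cdot\prod_{j=1}^n\big(u_j^{[p]}-t_j^p\big)^{\lambda_j},$$
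where $w_j\in W(V^{k^j})\otimes\kk'$ has value $(i_j,\beta^j)$ and $0\ne g_j\in\kk'+\kk'x_l$.

These products have value $(i,\beta)$. By \eqref{eq:kneser}, their leading coefficients span a space of dimension at least $\min(\delta,N\alpha\delta)=\delta$; the factors $g_j$ make up for the term $-1$. The products lie in
$$W\big(V^{\sum k^j}S^{(n+1)N}V_1^{|\lambda|}\big)\otimes\kk'\subseteq W(V_1^k)\otimes\kk',$$
because $N\le\sum k^j$ and $\sum k^j+|\lambda|\le|\beta|/p+N\sigma\le k$. Summing over $(i,\beta)$ proves \eqref{eq:count}.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $(\beta_0,\beta)$ have law $\gamma_m^{n+1}$ and put $\xi=\beta_0+|\beta|$. Given $\xi$, the point $\beta$ is uniformly distributed on $\{|\beta|\le\xi\}$. By Markov's inequality, outside a set of $\xi$ of probability at most $10^{-3}$, the set $B$ has density at least $0.999$ in this simplex.

Consider the integers $k$ with $|k-mn|\le m\sqrt n/2$. Call $k$ \emph{good} if the interval $[k-N\sigma-1,k-N\sigma)$ contains $\xi/p$ for some $\xi$ with this density property. For good $k$, \eqref{eq:count} gives
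$$\dim V_1^k\ge0.999\,v\,(k-N\sigma-1)^n\ge0.995\,v\,k^n .$$
As $p\to\infty$, the law of $\xi/mp$ tends to the law with density $t^ne^{-t}/n!$, which exceeds $1/(5\sqrt n)$ for $|t-n|\le\sqrt n$. So each of our intervals has probability at least $1/(10m\sqrt n)$. Hence at most $m\sqrt n/100$ of our integers are not good.

The range of $k$ is symmetric about $k_0/2$, so there is $k$ such that $k$ and $k_0-k$ are both good. The corresponding estimates hold over $\C$, and Lemma \ref{lem:BM} gives
$$\dim(VS^{2n+1})^{k_0}\ge\dim\big(V_1^k\,V_1^{k_0-k}S^n\big)\ge0.995\,v\,k_0^n.\qedhere$$
\end{proof}

\subsection{Hyperplane sections}
For a space of sections $V$ on an $n$-dimensional variety we put
$$\phi_j(V)=\inf_{k\ge2^j}\frac{\dim V^k}{k^n},\qquad I_j(V)=\sum_{i\ge0}\theta^i\phi_{j+i}(V),\qquad\text{where }\theta=2^{-1/28}.$$
These numbers do not decrease when $j$ increases or when $V$ is replaced by $VS$. If $V\subseteq H^0(X,L)$, then
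\begin{equation}\label{eq:Ivol}
(1-\theta)\,I_j(V)\le\vol(L)/n! .
\end{equation}

\begin{lem}\label{lem:gain}
There is an absolute constant $\kappa>0$ such that every triple of dimension $n=2^j\ge64$ with margin $n+1$ satisfies
$$I_{j+1}(VS^{2n+1})\ge(1+\kappa)\,I_j(V).$$
\end{lem}
\begin{proof}
Put $\psi_0=\phi_j(V)=\phi$, and $\psi_i=\phi_{j+i}(VS^{2n+1})$ for $i\ge1$. This sequence is nondecreasing. Let
$$I=\sum\theta^i\psi_i\ge I_j(V),\qquad\Delta=\sum\theta^i(\psi_{i+1}-\psi_i).$$
Then $I_{j+1}(VS^{2n+1})=I+\Delta$ and $(1-\theta)I=\phi+\theta\Delta$. So it suffices to show that $\Delta\ge c\phi$.

We may assume $\phi>0$. Let $i\ge1$ be minimal with $2^i\ge C(v/\phi)^{28}$, so that $\theta^i\ge c\phi/v$. By Proposition \ref{prop:key},
$$\Delta\ge\theta^i(\psi_i-\psi_0)\ge0.005\,\theta^iv\ge c\phi.\qedhere$$
\end{proof}

\begin{lem}\label{lem:slice}
Let $(X,S,V)$ be a triple of dimension at least $2$, and let $Y$ be the divisor of a general $s\in S$. There are triples $(Y,S_Y,V_x)$, with the same margin as $(X,S,V)$, such that $\sum_x\dim V_x=\dim V$ and
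$$I_j(VS^{y+1})\ge\sum_xI_j(V_xS_Y^y)\qquad\text{for all }j,y\in\N.$$
\end{lem}
\begin{proof}
Let $S_Y$ be the restriction of $S$. Let $V_x\subseteq H^0(Y,L-xM)$, for $x\in\N$, be the nonzero graded pieces of $V$ for the order of vanishing along $Y$. The assertion on the margin follows from adjunction.

Fix $s'\in S$ not vanishing on $Y$. For $0\le l<k$, multiplication by $s^ls'^{\,k-l}$ shows that the graded piece of order $kx+l$ of $(VS^{y+1})^k$ contains a copy of $(V_xS_Y^y)^k$. So $\dim(VS^{y+1})^k\ge k\sum_x\dim(V_xS_Y^y)^k$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
For $n<64$ use Lemma \ref{lem:BM} and take $c$ small. We claim that, for $j\ge6$, every triple of dimension $n\ge2^j$ with margin $4n$ satisfies
\begin{equation}\label{eq:induction}
I_j(VS^{4n})\ge(1+\kappa)^{j-6}\dim V .
\end{equation}
For $j=6$ this follows from Lemma \ref{lem:BM}. Assume it for $j$, and put $n_0=2^j$. Applying Lemma \ref{lem:gain} to $VS^{4n_0}$, we see that triples of dimension $n_0$ with margin $5n_0+1$ satisfy
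$$I_{j+1}(VS^{6n_0+1})\ge(1+\kappa)^{j-5}\dim V .$$
Now take a triple of dimension $n\ge2n_0$ with margin $4n$, and apply Lemma \ref{lem:slice} $n-n_0$ times. Since $6n_0+1+(n-n_0)\le4n$, we obtain \eqref{eq:induction} for $j+1$.

The theorem follows from \eqref{eq:Ivol} and \eqref{eq:induction} with $j=\lfloor\log_2n\rfloor$ and $\varepsilon=\log_2(1+\kappa)$.
\end{proof}

\section{Clifford--Severi inequalities}
In this section $X$ is a smooth variety of dimension $n$, the morphism $a\colon X\to A$ has $\deg a=1$, and $L\in\Pic(X)$. Following \cite[\S5.1]{BPS}, a big line bundle $L$ is \emph{numerically $r$-subcanonical} if $LM^{n-1}\le r\,K_XM^{n-1}$, where $M=a^*H$ for some very ample $H$. Our main theorems are the following.

\begin{thm}\label{thm:main}
There are absolute constants $c,\varepsilon>0$ such that, whenever $K_X-L$ is pseudoeffective,
$$\vol(L)\ge c\,n^\varepsilon\,n!\,h^0_a(X,L).$$
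In particular $\vol(K_X)\ge c\,n^\varepsilon\,n!\,\chi(\omega_X)$.
\end{thm}

\begin{thm}\label{thm:div}
Assume that $n\ge2$ and that $Y=a(X)$ is a normal ample divisor of $A$ with rational singularities outside a finite set. Then
$$\vol(K_X)\ge(n+1)!\,\chi(\omega_X).$$
\end{thm}

\begin{thm}\label{thm:explicit}
\begin{itemize}
\item[(i)] If $L$ is numerically $r$-subcanonical with $0<r\le1$, then $\vol(L)\ge\frac2r\,n!\,h^0_a(X,L)$.
\item[(ii)] If $n\ge2$ and $K_X-L$ is effective, then $\vol(L)\ge2.59\,n!\,h^0_a(X,L)$.
\end{itemize}
\end{thm}

For comparison, the constant given by \cite[Theorem 6.7]{BPS} in case (i), for $X$ of general type, is $3$ for $r\le\frac12$ and $6r/(4r-1)$ for $\frac12\le r\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $h^0_a(X,L)>0$. On $X\ud$ take
$$S=a_d^*H^0(A,H),\qquad V=H^0\big(X\ud,L\ud-(4n+1)M_d\big).$$
For large $d$ this is a triple with margin $4n$, because $(K_X-L)\ud+M_d$ is big. By Theorem \ref{thm:proj},
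$$d^{2q}\vol(L)\ge\vol(L\ud-M_d)\ge c\,n^\varepsilon\,n!\,h^0_{a_d}\big(X\ud,L\ud-(4n+1)M_d\big).$$
Divide by $d^{2q}$ and use \eqref{eq:cover}.
\end{proof}

Theorem \ref{thm:div} rests on a local statement. In its setting we have $a_*\omega_X=\mathcal J\cdot\omega_Y$ for an ideal $\mathcal J\subseteq\OO_Y$ of finite colength. Let $e(\mathcal J_y)$ be the Hilbert--Samuel multiplicity of $\mathcal J$ at $y$. Lech's inequality \cite{Le} gives the next bound with the multiplicity of $Y$ at $y$ in place of the factor $n+1$.

\begin{prop}\label{prop:local}
For every $y\in Y$ one has $e(\mathcal J_y)\le(n+1)\cdot n!\,\dim(\OO_{Y,y}/\mathcal J_y)$.
\end{prop}
\begin{proof}
We may assume that $\mathcal J\OO_X$ is invertible. Let $R=\OO_{A,y}$, with general coordinates $x_j$. Let $f$ be an equation of $Y$, and let $I\subseteq R$ be the preimage of $\mathcal J_y$. Let $g_0,\dots,g_{n-1}\in I$ represent general sections of a sufficiently ample twist of $\mathcal J$, and put $u_j=g_j/g_0$.

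The moving parts of $g_1,\dots,g_{n-1}$ cut out a smooth irreducible curve $\Gamma\subset X$, birational to its image in $Y$. At each point $P\in\Gamma$ over $y$, the function $g_0$ generates $I\OO_{X,P}$. Put $e_P=\ord_P(g_{0|\Gamma})$, so that $e(\mathcal J_y)=\sum e_P$. Put $j_P=\ord_P(\partial f_{|\Gamma})$, and let $r_P$ be as in Proposition \ref{prop:trace}. By the definition of $\mathcal J$, the form $g_0\,dx_1\wedge\dots\wedge dx_n/\partial f$ is regular at $P$. Hence
\begin{equation}\label{eq:adj}
r_P\ge j_P-e_P .
\end{equation}

Reduce modulo $p$, and let $I^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $I$. It contains $f^p$, and $\dim R/I^{[p]}=p^{n+1}\dim R/I$. If $w\in I^{[p]}$ has value $b=(i,\beta)$, write $\bar w=(\partial f)^ig_0^{|\beta|}h$. Let $o_P(b)$ be the least possible value of $\ord_Ph$.

The elements $f^ig_1^{\beta_1}\cdots g_{n-1}^{\beta_{n-1}}h$, with $h\in R$, realize in this way every $h$ in the image of $R$ in $\kk(\Gamma)$. That image has colength $O(1)$ in its normalization. So the graded piece of $R/I^{[p]}$ at the value $b$ has dimension at least $\sum_Po_P(b)-O(1)$.

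Suppose that $w_0,\dots,w_n\in I^{[p]}$ have values $b^0,\dots,b^n$ with sum $(p-1)\one$. Each $w_l/g_0^{p}$ lies in $W(\OO_{X,P})$, so Proposition \ref{prop:trace} applies to their product. It gives
$$(p-1)j_P+\big((n-1)(p-1)-(n+1)p\big)e_P+\sum_lo_P(b^l)\ge(p-1)r_P-O(1).$$
By \eqref{eq:adj}, it follows that $\sum_lo_P(b^l)\ge p\,e_P-O(1)$.

Complete each $b\in\N^n$ with $|b|\le p-1$ to an element of $\N^{n+1}$ with sum $p-1$. Its $n+1$ cyclic shifts have sum $(p-1)\one$. Averaging over $b$, we obtain
$$p^{n+1}\dim R/I\ge\binom{p-1+n}n\Big(\frac{p\,e(\mathcal J_y)}{n+1}-O(1)\Big).$$
Now let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Adjunction and Riemann--Roch on $A$ give $K_Y^n=(n+1)!\,\chi(\omega_Y)$. Grauert--Riemenschneider vanishing gives $\chi(\omega_X)=\chi(\omega_Y)-\dim\OO_Y/\mathcal J$. The inclusions $H^0(Y,\mathcal J^k\omega_Y^k)\subseteq H^0(X,kK_X)$ give
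$$\vol(K_X)\ge K_Y^n-\sum_ye(\mathcal J_y).$$
The theorem follows from Proposition \ref{prop:local}.
\end{proof}

Theorem \ref{thm:explicit} is proved by induction on the dimension, starting from a sharp form of the continuous Clifford inequality.

\begin{lem}\label{lem:curve}
If $X$ is a curve of genus $g\ge2$ and $0\le\deg L\le2g-2$, then
$$h^0_a(X,L)\le\frac{(\deg L)^2}{4g-4}.$$
\end{lem}
\begin{proof}
Put $h=h^0_a(X,L)$ and $h'=h^0_a(X,K_X-L)$. Since $h-h'=\deg L-(g-1)$, it is enough to prove that $\sqrt h+\sqrt{h'}\le\sqrt{g-1}$. This is clear if $hh'=0$, so assume $hh'>0$.

Let $\delta=\deg M$. For a line bundle $G$, let $\nu_G(x)=h^0(G-xM)-h^0(G-(x+1)M)$. This is the rank of the restriction of $H^0(G-xM)$ to a general hyperplane section, and it is nonincreasing in $x$. By Riemann--Roch, $\nu_{K_X}(x)<\delta$ for $x\ge0$. So \eqref{eq:kneser}, applied to the generic member of a general pencil, gives
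$$\nu_{K_X}(x+x')\ge\nu_L(x)+\nu_{K_X-L}(x')-1$$
for $x,x'\ge0$, whenever both ranks on the right are positive.

The set $E_G=\{(x,j)\in\N^2:j<\nu_G(x)\}$ has $h^0(G)$ elements, and we have shown that $E_L+E_{K_X-L}\subseteq E_{K_X}$. By \eqref{eq:BM},
$$\sqrt{h^0(L)}+\sqrt{h^0(K_X-L)}\le\sqrt{g+\delta+(2g-2)/\delta+2}.$$
Apply this on $X\ud$. There $g-1$, $h$ and $h'$ are multiplied by $d^{2q}$, while $\delta$ is multiplied by $d^{2q-2}$. Since $q\ge2$, the claim follows as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The inductive step in the proof of \cite[Theorem 6.7]{BPS} carries an inequality $\vol(L)\ge\lambda\,n!\,h^0_a(X,L)$ from dimension $n-1$ to dimension $n$, with the same $\lambda$. It applies to any class of data $(X,a,L)$ stable under four operations: smooth modifications, the covers of \S\ref{ssec:cover}, subtraction of effective divisors from $L$, and restriction to a very general member of $|M_d|$. Both our classes are stable under them. So (i) follows from Lemma \ref{lem:curve}, and in (ii) we may take $n=2$.

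As in loc.\ cit., we may assume that $L$ is big and base point free. Put $h=h^0_a(X,L)$ and $\rho=K_XL/L^2\ge1$. By \cite[Theorem 5.5]{BPS} we have $h^0_a(X,2L)\ge6h$. Restricting to a general $\Gamma\in|L|$ and using Lemma \ref{lem:curve}, we get
$$5h\le h^0_a(\Gamma,2L_{|\Gamma})\le\frac{2L^2}{1+\rho}.$$
On the other hand, a minimal surface of general type with birational Albanese map satisfies $K^2\ge6\chi$ \cite{DJLL}. Together with the Hodge index theorem, this gives
$$6h\le6\chi(\omega_X)\le\vol(K_X)\le\rho^2L^2 .$$
Use the first inequality if $\rho\ge1.075$ and the second otherwise. In both cases $L^2\ge5.18\,h$.
\end{proof}

\section{Examples}

\begin{ex}[Double covers]
Let $X\to A$ be a double cover branched along a smooth ample divisor. Then $\vol(K_X)=2\,n!\,\chi(\omega_X)$. So the assumption $\deg a=1$ cannot be dropped from Theorem \ref{thm:main}.
\end{ex}

\begin{ex}[Numerically subcanonical line bundles]
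Let $H_0$ be very ample on an abelian surface, let $\Gamma\in|kH_0|$ be smooth, and let $L_0=jH_{0|\Gamma}$ with $0<j\le k$. Then $\deg L_0=jkH_0^2$ and $h^0_a(\Gamma,L_0)=j^2H_0^2/2$, so Lemma \ref{lem:curve} is sharp.

Let $H'$ be very ample on an abelian variety $A'$ of dimension $n-1$, and put $X=\Gamma\times A'$ and $L=L_0\boxtimes H'$. Then
$$\vol(L)=\frac{2k}j\,n!\,h^0_a(X,L).$$
For $H=H_0\boxtimes tH'$, the ratio $LM^{n-1}/K_XM^{n-1}$ tends to $j/k$ as $t\to\infty$. So Theorem \ref{thm:explicit} (i) is optimal for all $n$ and $r$. Taking $r=1$, we also see that Theorem \ref{thm:main} fails if $L$ is only assumed to be numerically $1$-subcanonical.
\end{ex}

\begin{qst}
Let $\lambda_n$ be the infimum of $\vol(L)/(n!\,h^0_a(X,L))$ over all $n$-dimensional $(X,a,L)$ as in Theorem \ref{thm:main} with $h^0_a(X,L)>0$. That theorem and the example of smooth ample divisors give
$$c\,n^\varepsilon\le\lambda_n\le n+1.$$
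Is $\lambda_n=n+1$? This would imply \eqref{eq:conj}. Our argument gains a factor $1+\kappa$ at each doubling of the dimension, whereas linear growth would require a factor $2$.
\end{qst}

\end{document}
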